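# A short proof of Xu's flux exact sequence for symplectic groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a compact Poisson manifold $P$ with a prequantizable symplectic groupoid, Xu integrated the Lie algebra sequence $0\to\mathbb R\to C^\infty(P)\to Z^1(P)\to H^1(P;\mathbb R)\to0$ to an exact sequence of groups. We prove his theorem using only Cartan's formula and the flows of invariant vector fields. The main step is an explicit retraction onto the group of Legendrian bisections.

## 1. Previous results and what is new

For a compact symplectic manifold, Banyaga [B] proved that the kernel of Calabi's flux homomorphism is the Hamiltonian group; see also [MS, Ch. 10]. In the prequantizable case this group has the Kostant–Souriau central extension.

Xu [X, Theorems 4.8 and 4.10] extended both facts to symplectic groupoids, using the prequantum groupoid of Weinstein and Xu [WX]. Dazord [D1] independently constructed the flux in greater generality, and in [D2] he treats prequantization through contact groupoids. Rybicki [R] proved that the Lagrangian bisections form a regular Lie group and studied the flux in that setting. Smilde [S] generalized the Lie group structure, and refers to [X, R] for the flux sequence. For symplectic manifolds, Allout and Sağlam [AS] recently revisited the relation between the flux and lifting to the prequantum bundle.

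I know of no simpler proof of the whole theorem than Xu's, so I compare with his. I have not checked the proofs in [D1, D2, R].

The theorem below is Xu's; the proof is new. Let $\theta$ be the prequantum connection form. To each closed one-form $a$ on $P$ we attach a bisection $S(a)$ with $S(a)^*\theta=a$. This is an equality of forms, not merely of cohomology classes. It follows that
$$r(K)=K\cdot S(K^*\theta)^{-1}$$
is Legendrian whenever $K^*\theta$ is closed, and that $r$ fixes Legendrian bisections. This removes the intermediate stages of Xu's argument.

| Step | In [X] | Here |
|---|---|---|
| The flux is well defined | Calabi's theory on the possibly noncompact groupoid (2.1–2.4) | Formula (5) |
| Kernel of the flux | Banyaga's theorem on paths in the Hamiltonian group, then a two-case deformation of paths (3.5, 3.6) | Apply $r$ |
| Image of the Legendrian group | A holonomy cocycle, its comparison with the flux, the identity component of its kernel, and a lifting argument (4.1–4.5, 4.9) | The same application of $r$ |
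| Lie algebra | The Lie algebroid of the extension, and contact translations (4.7, 4.8) | Formula (5) at $t=0$, and Cartan's formula |

Three ideas are borrowed.

- Correcting a path by flows of closed forms is the device of [MS] and [X, 3.6]. There the correction depends on the path and works in cohomology. Here it depends only on the point and is exact.
- Lemma 1 is modelled on the formula $\mathrm{Flux}=\pm[\varphi^*\lambda-\lambda]$ for exact symplectic manifolds [MS].
- The cocycle identity (1) is used for two-forms in [AM].

No result about flux or Hamiltonian groups is assumed. The Weinstein–Xu construction is needed to state the theorem, and the appendix proves it for completeness.

## 2. Definitions and statement

Manifolds are Hausdorff, $P$ is compact and connected, $\mathbb T=\mathbb R/\mathbb Z$, and $Z^1(P)$ is the space of closed one-forms. Connectedness is implicit in [X], where $\ker d=\mathbb R$.

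**Bisections.** In a Lie groupoid over $P$, the product $gh=m(g,h)$ is defined when $\beta(g)=\alpha(h)$. A *bisection* is a section $K$ of $\beta$ such that $\bar K=\alpha\circ K$ is a diffeomorphism of $P$. Bisections form a group under
$$(KJ)(x)=K(\bar Jx)\,J(x),$$
whose identity is the unit section $1$. An *isotopy* is a smooth family of bisections $K_t$, $0\le t\le1$, with $K_0=1$.

A form $\sigma$ is *multiplicative* if $m^*\sigma=\mathrm{pr}_1^*\sigma+\mathrm{pr}_2^*\sigma$. Pulling this back by $x\mapsto(K(\bar Jx),J(x))$ gives
$$(KJ)^*\sigma=\bar J^*K^*\sigma+J^*\sigma. \tag{1}$$
In particular $1^*\sigma=0$, and the bisections with $K^*\sigma=0$ form a group.

**The groups.** Let $(\Gamma,\omega)$ be a symplectic groupoid over $P$. Thus $\omega$ is symplectic and multiplicative, and $\dim\Gamma=2\dim P$.

Suppose $\Gamma$ is prequantizable, and let $p:E\to\Gamma$ be its prequantum groupoid. This is a principal $\mathbb T$-bundle, with action written $e+z$, and with a connection form $\theta$ satisfying $d\theta=p^*\omega$. It is also a Lie groupoid over $P$, such that $p$ is a morphism, $\theta$ is multiplicative, and $(e+z)(e'+z')=ee'+z+z'$. Since $\theta$ is a connection,
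$$(K+u)^*\theta=K^*\theta+du\qquad\text{for }u:P\to\mathbb T. \tag{2}$$

The groups of *Lagrangian* and *Legendrian* bisections are
$$U(\Gamma)=\{L:L^*\omega=0\},\qquad U(E)=\{K:K^*\theta=0\}.$$
Let $U_0(\Gamma)$ and $U_0(E)$ consist of the endpoints of isotopies in these groups. As in [X], these are the identity components in the $C^\infty$ topology. Indeed, by the Lagrangian and Legendrian neighbourhood theorems, elements near $1$ are graphs of small closed forms or 1-jets of small functions, and these can be scaled to zero.

Also as in [X], the Lie algebra of either group consists of the initial velocities of its isotopies. These are extended to right-invariant vector fields and given the bracket of vector fields.

**Invariant vector fields.** A right-invariant field $X$ is tangent to the $\beta$-fibres. It is determined by its restriction to the units, which can be any section of $\ker d\beta$ there. For a multiplicative one-form or two-form $\sigma$,
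$$i_X\sigma=\alpha^*(1^*i_X\sigma).$$
To see this, evaluate multiplicativity at $(1_{\alpha(g)},g)$ on the vectors $(X,0)$ and $(d(1\circ\alpha)v,v)$, which $dm$ sends to $X(g)$ and $v$.

On $\Gamma$, the map $X\mapsto1^*i_X\omega$ is therefore pointwise injective. It is bijective because $\ker d\beta$ has rank $\dim P$. On $E$, a vector is specified by its projection and its value under $\theta$. So the right-invariant fields on $\Gamma$ and $E$ are exactly the fields $X_a$ and $Y_{a,h}$ defined by
$$i_{X_a}\omega=\alpha^*a,\qquad p_*Y_{a,h}=X_a,\qquad\theta(Y_{a,h})=\alpha^*h, \tag{3}$$
where $a$ is a one-form and $h$ a function on $P$. Cartan's formula gives
$$\mathcal L_{Y_{a,h}}\theta=\alpha^*(a+dh). \tag{4}$$
The Poisson tensor $\pi$ of $P$ is the one that makes $\alpha$ a Poisson map. That is, $(\alpha^*b)(X_a)=\alpha^*(\pi(a,b))$.

**Flux.** The velocity of an isotopy $L_t$ in $U(\Gamma)$ is tangent to the $\beta$-fibres. Hence $\dot L_t=X_{a_t}\circ L_t$ for unique one-forms $a_t$, which are closed by Lemma 1 below. The *flux* of the isotopy is
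$$F(L_\bullet)=\int_0^1[a_t]\,dt\in H^1(P;\mathbb R).$$
Let $\Omega$ be the set of fluxes of loops, meaning isotopies with $L_1=1$. Let $U_{ex}(\Gamma)$ be the set of endpoints of isotopies for which every $a_t$ is exact.

> **Theorem (Xu).** The set $\Omega$ is a discrete subgroup of $H^1(P;\mathbb R)$, and $\tilde F(L_1)=F(L_\bullet)+\Omega$ is a well-defined homomorphism. With $\iota(z)=1-z$ (the unit section shifted by $-z$), the sequence
> $$0\to\mathbb T\xrightarrow{\ \iota\ }U_0(E)\xrightarrow{\ p\ }U_0(\Gamma)\xrightarrow{\ \tilde F\ }H^1(P;\mathbb R)/\Omega\to0$$
> is exact. The circle is central, and the image of $p$ is $U_{ex}(\Gamma)$. The Lie algebra of $U_0(E)$ is the Poisson algebra $C^\infty(P)$, and the induced sequence of Lie algebras is
> $$0\to\mathbb R\to C^\infty(P)\xrightarrow{\ d\ }Z^1(P)\xrightarrow{\ a\mapsto[a]\ }H^1(P;\mathbb R)\to0.$$

## 3. Proof

Let $G$ be the group of bisections $K$ of $E$ for which $pK$ is Lagrangian. Since $d(K^*\theta)=(pK)^*\omega$, this says that $K^*\theta$ is closed.

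**Lemma 1.** *Every isotopy $L_t$ in $U(\Gamma)$ lifts to an isotopy $K_t$ in $G$. The forms $a_t$ are closed, and every such lift satisfies $F(L_\bullet)=[K_1^*\theta]$.*

*Proof.* Parallel transport of $1_x$ along $t\mapsto L_t(x)$ gives a lift. For any lift, Cartan's formula and (3) give
$$\frac{d}{dt}K_t^*\theta=L_t^*(i_{X_{a_t}}\omega)+d\big(\theta(\dot K_t)\big)=\bar L_t^*a_t+d\big(\theta(\dot K_t)\big). \tag{5}$$
The left side is closed, so $a_t$ is closed. The diffeomorphism $\bar L_t$ is isotopic to the identity, so it acts trivially on cohomology. Take classes in (5) and integrate. ∎

**Lemma 2.** *There is a map $S:Z^1(P)\to G$, taking smooth families to smooth families, with $S(0)=1$ and $S(a)^*\theta=a$. The isotopy $S(ta)$ has initial velocity $Y_{a,0}$.*

*Proof.* Put $Y=Y_{a,0}$, and let $s_t(x)$ be its integral curve starting at $1_x$. Since $P$ is compact, these curves exist on a common interval $|t|<\varepsilon$. By right invariance, the integral curve through any $e\in E$ is
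$$\Phi_t(e)=s_t(\alpha(e))\,e.$$
It exists on the same interval, so $Y$ is complete. Since $\alpha\Phi_t=\bar s_t\alpha$, the maps $\bar s_t$ form a flow on $P$. Hence each $s_t$ is a bisection.

Put $S(a)=s_1$. Then $S(ta)=s_t$, and $S$ is smooth because solutions of differential equations depend smoothly on parameters.

By (4), $\mathcal L_Y\theta=\alpha^*a$. The form $\alpha^*a=i_Yd\theta$ is closed and vanishes on $Y$, so $\mathcal L_Y\alpha^*a=0$. Therefore
$$\Phi_t^*\theta=\theta+t\,\alpha^*a.$$
Setting $t=1$ and pulling back to the units gives $S(a)^*\theta=a$. ∎

**The retraction.** For $K\in G$ put $a=K^*\theta$ and $r(K)=K\,S(a)^{-1}$. Applying (1) to $K=r(K)S(a)$ gives
$$a=\overline{S(a)}^{\,*}\,r(K)^*\theta+a.$$
So $r(K)$ is Legendrian. If $K$ is already Legendrian, then $a=0$ and $r(K)=K$.

**Proof of the theorem.**

*The map $\tilde F$ is well defined.* A pointwise product of lifts is a lift of the pointwise product of two isotopies. By Lemma 1 and (1), $F$ is therefore additive, since $\bar J$ acts trivially on cohomology when $J$ is the endpoint of an isotopy. Hence $\Omega$ is a subgroup and $\tilde F$ is a well-defined homomorphism.

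The lift of a loop ends at $1+u$ for some $u:P\to\mathbb T$, so the flux of the loop is the integral class $[du]$. Thus $\Omega$ is discrete. In particular $F$ is constant under homotopies with fixed endpoints, so $\Omega$ is the group $F(\pi_1U_0(\Gamma))$ of [X].

*Exactness at $\mathbb T$ and at $U_0(E)$.* The bisections lying over $1$ are the sections $1+u$. By (2), such a section is Legendrian exactly when $u$ is constant. The constants form a central circle, which lies in $U_0(E)$.

*Exactness at $U_0(\Gamma)$.* By (5), the projection of a Legendrian isotopy has exact $a_t$. Hence
$$p(U_0(E))\subset U_{ex}(\Gamma)\subset\ker\tilde F.$$

Conversely, suppose $\tilde F(L)=0$. Choose an isotopy in $U(\Gamma)$ ending at $L$. After multiplying it by a loop, we may assume that its flux is zero. By Lemma 1 it has a lift $K_t$ with $K_1^*\theta=df$ for some $f\in C^\infty(P)$. By (2), $K_1-f$ is Legendrian. Therefore
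$$t\longmapsto r(K_t-tf)$$
is a Legendrian isotopy from $1$ to $K_1-f$. So $L=p(K_1-f)$ lies in $p(U_0(E))$.

*Surjectivity.* By Lemmas 1 and 2, the isotopy $pS(ta)$ has flux $[a]$.

*The Lie algebras.* An isotopy in $U(\Gamma)$ has initial velocity $X_a$ with $a$ closed. Every closed $a$ occurs, through $pS(ta)$.

If a Legendrian isotopy has initial velocity $Y_{a,h}$, then (5) at $t=0$ reads $a+dh=0$. So the velocity has the form $Z_f:=Y_{df,-f}$ for a unique function $f$. Every $f$ occurs, through the isotopy $S(t\,df)-tf$, which is Legendrian by (2).

For closed $a$ and $b$ we have $\mathcal L_{X_a}\omega=0$, and (4) gives $\mathcal L_{Z_f}\theta=0$. Hence
$$i_{[X_a,X_b]}\omega=\mathcal L_{X_a}\alpha^*b=\alpha^*d(\pi(a,b)),\qquad\theta([Z_f,Z_g])=Z_f(-\alpha^*g)=-\alpha^*\{f,g\}.$$
The first identity says that the bracket on $Z^1(P)$ is the usual one, $[a,b]=d(\pi(a,b))$. Since $p_*Z_f=X_{df}$, the two together give $[Z_f,Z_g]=Z_{\{f,g\}}$.

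It remains to differentiate the three maps. The isotopy $\iota(tc)$ has velocity $Z_c$. The map $p$ sends $Z_f$ to $X_{df}$. Finally, $\tilde F(L_t)=\int_0^t[a_s]\,ds+\Omega$ has derivative $[a_0]$ at $t=0$. So the derivatives are the inclusion of the constants, $d$, and $a\mapsto[a]$. ∎

## Appendix. The prequantum groupoid

This appendix constructs the groupoid $E$ that appears in the statement, assuming only that $[\omega]$ is integral. The result is due to Weinstein and Xu [WX], and [X] quotes it. We may assume that the $\alpha$- and $\beta$-fibres are connected, because isotopies stay in the open subgroupoid formed by the components of the units in the $\beta$-fibres.

Choose a circle bundle $E'$ with a connection of curvature $\omega$. Its restriction $1^*E'$ is flat. So $E=E'\otimes\beta^*(1^*E')^{-1}$ has the same curvature, and it has a horizontal section $\epsilon$ along the units.

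On the manifold $\Gamma^{(2)}$ of composable pairs, the bundle
$$D=m^*E\otimes\mathrm{pr}_1^*E^{-1}\otimes\mathrm{pr}_2^*E^{-1}$$
is flat, because $\omega$ is multiplicative. A horizontal section of $D$ is the same thing as a product on $E$ that covers $m$, is equivariant in each factor, and makes $\theta$ multiplicative. Requiring $\epsilon$ to be a unit prescribes horizontal sections over $\{(g,1)\}$ and $\{(1,h)\}$. They agree on the intersection, which is a copy of $P$.

The submersion $q(g,h)=\beta(g)$ has fibres $\beta^{-1}(x)\times\alpha^{-1}(x)$. The bundle $D$ has no holonomy on either factor, hence none on the product. So the prescribed sections extend uniquely to a section $\mu$ that is horizontal on each fibre of $q$.

Let $W$ be the set of points near which $\mu$ is smooth and horizontal. In a coordinate box where $q$ is a projection, $\mu$ differs from a horizontal section by a function of $q$ alone. Hence $W$ meets each fibre in an open and closed set. It contains $(1_x,1_x)$, because $\mu$ is horizontal along $P$. Thus $W=\Gamma^{(2)}$, and $\mu$ defines the product.

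The products $(ee')e''$ and $e(e'e'')$ pull $\theta$ back to the same form. So they differ by a locally constant $\mathbb T$-valued function on the composable triples of $\Gamma$. This function vanishes on triples of units. Every triple can be joined to such a triple, by moving the outer arrows to units and then the middle one. Hence the product is associative. The inverse of $e$ is the unique $e'$ over $p(e)^{-1}$ with $ee'=\epsilon(\alpha(e))$, and it depends smoothly on $e$. ∎
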